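\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}

\title{Finite-time blow-up for the 2D Vaigant--Kazhikhov system with non-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes equations in a disk, with constant shear viscosity, bulk viscosity $\rho^\beta$, pressure $\rho^\gamma$ and the non-slip boundary condition. For $\beta>1$, large strong solutions with vacuum are known to be global under periodic or slip conditions, and under the non-slip condition if the flow is radially symmetric. We show that the non-slip statement is false without symmetry. For every $\beta>1/2$ and $\gamma>1$ we construct a strong solution that breaks down in finite time. Its initial density is positive inside the disk and vanishes on the wall. The density and the energy stay arbitrarily small. At one point of the wall the accumulated compression becomes infinite and the density loses its continuity. The singularity is produced by the density dependence of the bulk viscosity, which is the source of regularity in the known results.
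\end{abstract}

\section{Introduction}
Let $\Omega\subset\mathbb R^2$ be the unit disk. We consider
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla((\mu+\lambda)\dv u),
\end{cases}
\end{equation}
for the density $\rho\ge0$ and the velocity $u$, where
\[
\mu=\text{const}>0,\qquad \lambda=\rho^\beta,\qquad P=\rho^\gamma,\qquad \gamma>1 .
\]
The initial and boundary conditions are
\begin{equation}\label{IBC}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\partial\Omega}=0 .
\end{equation}

This model was introduced by Vaigant and Kazhikhov \cite{VK}, who proved global regularity for large positive data in a rectangle when $\beta>3$. On the torus, Jiu--Wang--Xin \cite{JWX} admitted vacuum, and Huang--Li \cite{HL} reached $\beta>4/3$. Fan--Li--Li \cite{FLL} obtained the latter range in simply connected domains with Navier-slip conditions. Recently Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} covered all $\beta>1$ in the periodic and slip settings, and Fan--Huang--Lei \cite{FHL} settled $\beta=1$ on the torus. These later results hold for initial densities $0\le\rho_0\in W^{1,q}$ with $q>2$.

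Under the non-slip condition the effective viscous flux has no boundary condition, and the large-data results we know of assume symmetry. Huang--Su--Yan--Yu \cite{HSYY} treated radial flows without swirl for $\beta>1$. Huang--Meng \cite{HM} allowed swirl. They proved global existence for all radial data with $0\le \rho_0\in W^{1,q}$ when $\beta\ge1$, and for small $\norm{\rho_0}_{L^\infty}$ when $0<\beta<1$. It is natural to ask whether the symmetry can be removed, at least when $\beta$ is large. We prove that it cannot, even if the density is small.

We write $\dot f=f_t+u\cdot\nabla f$ and $\norm{\cdot}_p=\norm{\cdot}_{L^p(\Omega)}$, and we identify $\mathbb R^2$ with $\mathbb C$. Thus $1$ is a point of the wall. Given $q>2$, a \emph{strong solution} on $[0,T]$ is a solution of \eqref{NS}--\eqref{IBC} with
\begin{equation}\label{class}
\begin{gathered}
\rho,\ \rho^\beta\in L^\infty(0,T;W^{1,q}),\qquad u_t\in L^2(0,T;H^1_0),\\
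u\in L^\infty(0,T;H^2\cap H^1_0)\cap L^2(0,T;W^{2,q}).
\end{gathered}
\end{equation}
For $\beta\ge1$ the condition on $\rho^\beta$ is redundant, and the solutions of \cite{HM} belong to this class.

\begin{thm}\label{main}
Let $\mu>0$, $\beta>1/2$, $\gamma>1$ and $\varepsilon>0$. There exist $q>2$, a time $T^*\in(0,\varepsilon]$, and initial data
\[
\rho_0,\ \rho_0^\beta\in W^{1,q},\qquad \rho_0\in C^\infty(\overline\Omega\setminus\{1\}),\qquad \rho_0>0\ \text{in }\Omega,\qquad u_0\in W^{2,q}\cap H^1_0,
\]
satisfying the compatibility condition
\begin{equation}\label{comp}
\mu\Delta u_0+\nabla((\mu+\rho_0^\beta)\dv u_0)-\nabla\rho_0^\gamma=0,
\end{equation}
for which the following statements hold.
\begin{enumerate}
\item[(i)] For each $T<T^*$, problem \eqref{NS}--\eqref{IBC} has a unique strong solution on $[0,T]$.
\item[(ii)] The solution stays small:
\[
\operatorname*{ess\,sup}_{0<t<T^*}\big(\norm{\rho}_\infty+\norm{\nabla u}_6+\norm{\sqrt\rho\,\dot u}_2\big)+\int_0^{T^*}\norm{\nabla\dot u}_2^2\,dt\le\varepsilon .
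\]
\item[(iii)] We have $\rho(1,t)=0$ for all $t<T^*$, whereas
\[
\limsup_{(z,t)\to(1,T^*)}\rho(z,t)>0,\qquad \int_0^{T^*}\dv u(1,t)\,dt=-\infty .
\]
\end{enumerate}
In particular, there is no strong solution on $[0,T^*]$.
\end{thm}

\begin{rmk}
Apart from radial symmetry, these data satisfy the hypotheses of \cite[Theorem 1.1]{HM} when $\beta\ge1$. For small $\varepsilon$ they satisfy those of \cite[Theorem 1.2]{HM} when $1/2<\beta<1$. So the symmetry is necessary in both theorems. The results of \cite{FLL,FJLL2} also fail if the slip condition is replaced by the non-slip condition, however large $\beta$ is.
\end{rmk}

\begin{rmk}
In the global theory of \eqref{NS}, the decisive step is an upper bound for the density. For constant viscosities such a bound prevents breakdown even at a non-slip wall; see Sun--Wang--Zhang \cite{SWZ}. By (ii), this continuation principle is false for \eqref{NS}--\eqref{IBC}. The singularity therefore differs from the implosions of \cite{MRRS}, where the density is unbounded. It also differs from the whole-space nonexistence theorem of Xin \cite{Xin} for compactly supported densities.
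\end{rmk}

\begin{rmk}
The construction needs $\rho_0$ to vanish at the wall. The exponent $q$ is close to $2$, and we do not claim that $\norm{\rho_0}_{W^{1,q}}$ is small. We do not decide whether blow-up can occur when $\inf\rho_0>0$, or when $\rho_0$ is smooth on all of $\overline\Omega$.
\end{rmk}

We now describe the proof. Put
\begin{equation}\label{Sigma}
\Sigma=P-\lambda\dv u=P+\beta^{-1}\dot\lambda,\qquad \mathcal L=\mu\Delta+\mu\nabla\dv .
\end{equation}
The momentum equation reads $\mathcal Lu=\nabla\Sigma+\rho\dot u$. There are three steps.

\begin{enumerate}
\item In the disk, $\mathcal L$ can be inverted explicitly. Up to inertia, $\dv u=\Sigma/(2\mu)-\mathcal K\Sigma$, where $\mathcal K$ is essentially the Bergman projection. This nonlocal term is caused by the non-slip condition. Its kernel is positive in a narrow cone around the inner normal at $1$.

\item We place a chain of thin patches of gas along that normal, at distances $D_n\sim8^{-n}$ from the wall, in a much more rarefied background. A patch under compression resists through its bulk viscosity. It therefore carries a positive stress $\Sigma$, which compresses all the patches nearer to the wall. If $E_n$ is the accumulated compression of the $n$-th patch, then \eqref{Sigma} makes $E_{n+1}-E_n$ comparable to a weighted increment of $\lambda$ on that patch.

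\item The density and the relative width of the $n$-th patch start with a small factor $e^{-s_n}$, where $s_n$ grows linearly with slope $s$. This makes the data regular. Compression removes the factor when $E_n\approx s_n$. For small $s$ we show that $E_n-s_n=1$ forces $E_{n+1}-s_{n+1}>1$. Hence no patch can be the first to reach the level $1$ while the solution is strong. On the other hand, the pressure drives one of the patches to that level in a short time.
\end{enumerate}

Several ideas are borrowed from incompressible flow. A kernel of one sign near a boundary point on a symmetry axis was used by Kiselev--\v Sver\'ak \cite{KS}. Spreading a weak interaction over many scales, at the price of a small H\"older exponent, is the idea of Elgindi \cite{El}. Blow-up driven by a chain of separated bumps appears in C\'ordoba--Mart\'inez-Zoroa--Zheng \cite{CMZ}. Inertia is controlled by a variant of Hoff's estimate \cite{Hoff} for the material derivative.

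Section 2 contains the Green function, the estimate of the acceleration and the local theory. In Section 3 we define the data and follow the patches. The theorem is proved in Section 4.

\section{Preliminary}
From now on $2<q\le3$, and
\[
b=\min\{1,\beta\},\qquad Y(t)=1+\norm{\nabla\rho^b}_q .
\]
The functions $\rho,\lambda,P$ are locally Lipschitz functions of $\rho^b\ge0$. For a strong solution $\nabla u\in L^2(0,T;L^\infty)$. So the flow map is a bi-Lipschitz map of $\overline\Omega$ that fixes the wall. If $J$ is its Jacobian, then $\dot J=J\dv u$ and $\rho=\rho_0/J$ along particle paths.

We use the standard estimates for the Lam\'e system with $w|_{\partial\Omega}=0$ (see \cite{ADN,SWZ}):
\begin{equation}\label{lame}
\begin{gathered}
\norm{w}_{W^{2,p}}\le C\norm{\mathcal Lw}_p\quad(2\le p\le3),\qquad \norm{w}_{H^3}\le C\norm{\mathcal Lw}_{H^1},\\
\norm{\nabla w}_6\le C(\norm f_6+\norm g_3)\quad\text{if }\mathcal Lw=\nabla f+g .
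\end{gathered}
\end{equation}
Fix $\lambda_*\in(0,\min\{1,\mu\}]$, depending only on $\mu$, so small that the top-order part of $\nabla(\lambda\dv u)$ can be absorbed in each of these estimates when $\lambda\le\lambda_*$. A strong solution with $\lambda\le\lambda_*$ then satisfies
\begin{align}
\norm{\nabla u}_6&\le C(\norm P_6+\norm{\rho\dot u}_3),\label{L6}\\
\norm{u}_{W^{2,q}}&\le C\norm{\rho\dot u}_3+CY(1+\norm{\dv u}_\infty),\label{W2q}\\
Y'&\le C(Y\norm{\nabla u}_\infty+\norm u_{W^{2,q}}).\label{Y}
\end{align}
The last inequality comes from the transport equation for $\rho^b$.

The next lemma is an instance of the complex method of plane elasticity \cite{Mu}. We write
\[
z=(1-d)e^{i\varphi},\qquad \zeta=(1-d')e^{i\varphi'},\qquad m=\max\{d,d'\},
\]
and define
\[
K(z,\zeta)=\frac1{6\pi\mu}\Big(\re\frac{2}{(1-z\bar\zeta)^2}+1\Big),\quad
G(z,\zeta)=\frac1{4\pi\mu}\Big(\frac1{(\bar z-\bar\zeta)(1-z\bar\zeta)}-\frac{\zeta(2-\bar z\zeta)}{3(1-\bar z\zeta)^2}\Big).
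\]
Let $\mathcal K$ and $\mathcal G$ be the integral operators on $\Omega$ with these kernels. Let $\mathcal P$ be the Bergman projection, whose kernel is $\pi^{-1}(1-z\bar\zeta)^{-2}$.

\begin{lema}\label{green}
For real $f\in L^\infty$, the solution $w\in H^1_0$ of $\mathcal Lw=\nabla f$ is $w=(1-|z|^2)\mathcal Gf$, and
\begin{equation}\label{divcurl}
\dv w=\frac f{2\mu}-\mathcal Kf,\qquad \curl w=-\frac2{3\mu}\im\mathcal Pf .
\end{equation}
The norm of $\mathcal K$ on $L^2$ is at most $1/(2\mu)$. Moreover $2\re G(1,\zeta)=K(1,\zeta)$, and
\begin{gather}
|K|\le\frac C{m^2},\qquad |K|+|G|\le\frac C{m|z-\zeta|},\qquad|\nabla_zK|+|\nabla_zG|\le\frac C{m|z-\zeta|^2},\label{ker}\\
|\im(e^{-i\varphi}G)|\le\frac{C|\varphi-\varphi'|}{m|z-\zeta|^2}.\label{kerang}
\end{gather}
If $|\varphi|\le d/8$ and $|\varphi'|\le d'/8$, then
\begin{equation}\label{kerpos}
K(z,\zeta)\ge c\,m^{-2}.
\end{equation}
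\end{lema}

\begin{proof}
By density, it suffices to check the formulas for $f\in C_c^\infty$. Let $f_\Omega$ be the mean of $f$. We have
\[
\frac{1-|z|^2}{(\bar z-\bar\zeta)(1-z\bar\zeta)}=\frac1{\bar z-\bar\zeta}-\frac z{1-z\bar\zeta},\qquad
\frac{\bar z\zeta(2-\bar z\zeta)}{(1-\bar z\zeta)^2}=\frac1{(1-\bar z\zeta)^2}-1 .
\]
Hence $w=(1-|z|^2)\mathcal Gf$ satisfies
\[
\dv w+i\curl w=2\partial_zw=\frac1{2\mu}\Big(f-\mathcal Pf+\frac13\overline{\mathcal Pf}-\frac13f_\Omega\Big).
\]
This is \eqref{divcurl}, because $2\mu\mathcal Kf=\frac23\re\mathcal Pf+\frac13f_\Omega$. The latter identity also gives the $L^2$ bound. Next,
\[
\mathcal Lw-\nabla f=2\partial_{\bar z}(2\mu\dv w-f+i\mu\curl w)=-2\partial_{\bar z}\big(\tfrac23\mathcal Pf+\tfrac13f_\Omega\big)=0 .
\]
The identity at $z=1$ follows from $\zeta(2-\zeta)=1-(1-\zeta)^2$. The bounds \eqref{ker} follow from $|1-z\bar\zeta|\ge\max\{m,|z-\zeta|\}$. For \eqref{kerang}, note that
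\[
e^{-i\varphi}G(z,\zeta)=G\big(|z|,|\zeta|e^{i(\varphi'-\varphi)}\big).
\]
On the right, each factor in the formula for $G$ has imaginary part $O(|\varphi-\varphi'|)$, which gives \eqref{kerang}. Finally, under the last hypothesis $1-z\bar\zeta$ has real part at least $m$, imaginary part at most $m/4$ in absolute value, and modulus at most $3m$. This gives \eqref{kerpos}.
\end{proof}

We next estimate the acceleration without using any regularity of the density. We allow the more general compatibility condition
\begin{equation}\label{comp2}
\mathcal Lu_0-\nabla(\rho_0^\gamma-\rho_0^\beta\dv u_0)=\rho_0w_0,\qquad I_0:=\int\rho_0|w_0|^3dx<\infty .
\end{equation}

\begin{lema}\label{acc}
Let $(\rho,u)$ be a strong solution with $\lambda\le\lambda_*$ whose data satisfy \eqref{comp2}. Then, for almost every $t$,
\begin{align}
I(t):=\int\rho|\dot u|^3dx&\le I_0+C\int_0^t(\norm P_6^6+I^2)\,d\tau,\label{I}\\
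\int\rho|\dot u|^2dx+\mu\int_0^t\norm{\nabla\dot u}_2^2\,d\tau&\le\int\rho_0|w_0|^2dx+C\int_0^t(\norm{\nabla u}_4^4+\norm P_4^4)\,d\tau.\label{I2}
\end{align}
Moreover $I\in L^\infty(0,T)$ and $\norm{\rho\dot u}_3^3\le I$.
\end{lema}

\begin{proof}
Test the momentum equation with a field $\psi\in H^1_0$ that is constant along particle paths, and differentiate in time. The material derivatives of $\nabla\psi$, $\lambda$ and $P$ are $-\nabla\psi\nabla u$, $-\beta\lambda\dv u$ and $-\gamma P\dv u$. Therefore
\begin{equation}\label{dotu}
\frac d{dt}\int\rho\dot u\cdot\psi\,dx=-\int\big(\mu\nabla\dot u:\nabla\psi+(\mu+\lambda)\dv\dot u\dv\psi+\mathcal R:\nabla\psi\big)dx,
\end{equation}
where $|\mathcal R|\le C(|\nabla u|^2+P^2)$.

Let $U\in L^2(0,T;H^1_0)$ denote $\dot u$ in Lagrangian coordinates. Then \eqref{dotu} says that $\partial_t(\rho_0U)=\Lambda$ with $\Lambda\in L^2(0,T;H^{-1})$, and the initial value is $\rho_0w_0$. We use the convexity argument of \cite{AL}. Put $U=w_0$ and $\Lambda=0$ for $t<0$. If $f$ is convex with bounded Hessian, $f(0)=0$ and $\nabla f(0)=0$, then
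\[
\int\rho_0\big(f(U(t))-f(U(t-h))\big)\le\Big\langle\int_{t-h}^t\Lambda\,d\tau,\ \nabla f(U(t))\Big\rangle .
\]
Divide by $h$, integrate in $t$, and let $h\to0$. This shows that $\int\rho f(\dot u)-\int\rho_0f(w_0)$ is at most the time integral of the right side of \eqref{dotu} with $\psi=\nabla f(\dot u)$.

The choice $\psi=\dot u$ gives \eqref{I2}. Next take $\psi=\theta\dot u$ with $\theta=\min\{|\dot u|,M\}$. Then
\begin{gather*}
\nabla\dot u:\nabla\psi=\theta|\nabla\dot u|^2+\theta|\nabla\theta|^2,\qquad
\dv\dot u\dv\psi\ge-\tfrac14\theta|\nabla\theta|^2,\qquad|\nabla\psi|\le2\theta|\nabla\dot u| .
\end{gather*}
Since $\lambda\le\mu$, the right side of \eqref{dotu} is at most
\[
-\frac\mu2\int\theta|\nabla\dot u|^2dx+C\norm\theta_3\norm{\mathcal R}_3^2\le C\norm{\mathcal R}_3^3 .
\]
Here we used Poincar\'e's inequality in the form $\norm\theta_3^3\le C\int\theta|\nabla\dot u|^2$. Letting $M\to\infty$ gives
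\[
I(t)\le I_0+C\int_0^t(\norm{\nabla u}_6^6+\norm P_6^6)\,d\tau .
\]
So $I$ is bounded. As $\rho\le1$, we have $\norm{\rho\dot u}_3^3\le I$, and \eqref{I} follows from \eqref{L6}.
\end{proof}

We take as known the local theory without vacuum, which goes back to \cite{So,SS}; see \cite[Lemma 2.1]{HM}. If $\rho_0\in H^2$, $\inf\rho_0>0$ and $u_0\in H^2\cap H^1_0$, there is a solution with
\[
\inf\rho>0,\qquad\rho,u\in C([0,T];H^2),\qquad u\in L^2(0,T;H^3),\qquad u_t\in L^2(0,T;H^1_0),
\]
where $T>0$ depends only on $\inf\rho_0$ and the $H^2$ norms of the data. Vacuum is admitted by the usual approximation, as in \cite{CCK}.

\begin{lema}\label{local}
Strong solutions are unique. If $\rho_0^b\in W^{1,q}$, $0\le\rho_0^\beta\le\lambda_*/2$, and $u_0\in H^1_0$ satisfies \eqref{comp2}, then there is a strong solution on some interval $[0,T_0]$, with $u\in L^\infty(0,T_0;W^{2,q})$. The time $T_0>0$ depends only on $\mu,\beta,\gamma,q$ and on upper bounds for $Y(0)$ and $I_0$.
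\end{lema}

\begin{proof}
Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be two strong solutions. Put $a=\rho_1^b-\rho_2^b$ and $w=u_1-u_2$. Subtract the equations, test with $a$ and $w$, and use $H^1\subset L^p$ for $p<\infty$. This gives
\[
\frac d{dt}\int(a^2+\rho_1|w|^2)dx+\mu\norm{\nabla w}_2^2\le C\big(1+\norm{\nabla u_2}_\infty^2+\norm{\dot u_2}_{H^1}^2\big)\int(a^2+\rho_1|w|^2)dx,
\]
and Gronwall's inequality yields uniqueness.

For existence, choose smooth $\rho_0^\eta>0$ such that $(\rho_0^\eta)^b\to\rho_0^b$ in $W^{1,q}$. Define $u_0^\eta\in H^2\cap H_0^1$ by \eqref{comp2}, with $\rho_0^\eta$ and $w_0^\eta=(\rho_0/\rho_0^\eta)^{1/3}w_0$. Then $I_0$ is unchanged and $u_0^\eta\to u_0$ in $H^1$.

Consider the corresponding solutions while $\lambda\le\lambda_*$. By \eqref{L6}, \eqref{W2q} and the interpolation of $\norm{\nabla u}_\infty$ between $\norm{\nabla u}_6$ and $\norm u_{W^{2,q}}$, the norm $\norm u_{W^{2,q}}$ is bounded by a polynomial in $Y$ and $I$. So \eqref{Y}, \eqref{I} and \eqref{I2} bound $Y$, $I$, $\norm u_{W^{2,q}}$ and $\int\norm{u_t}_{H^1}^2dt$ up to a time $T_0$, uniformly in $\eta$. After shortening $T_0$, the formula $\rho=\rho_0^\eta/J$ keeps $\lambda<\lambda_*$ and $\rho\ge\frac12\inf\rho_0^\eta$. Also, by \eqref{lame} and the continuity equation,
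\[
\norm u_{H^3}\le C_\eta(\norm{\dot u}_{H^1}+\norm\rho_{H^2}),\qquad \frac d{dt}\norm\rho_{H^2}\le C_\eta(\norm\rho_{H^2}+\norm u_{H^3}).
\]
Thus the $H^2$ norms stay finite, and the approximate solutions exist on $[0,T_0]$. By the Aubin--Lions lemma, $\rho$, $u$ and $\nabla u$ converge uniformly along a subsequence. The limit is the required solution.
\end{proof}

\section{A priori estimates}
\subsection{The initial data and the bootstrap assumptions}
Fix $\chi\in C_c^\infty((1,2)\times(-1,1))$, even in its second variable, with $0\le\chi\le1$ and $\chi(3/2,0)=1$. The data depend on a small number $\delta>0$, a number $s\in(0,1]$ and an integer $N\ge1$. For $n\ge0$ set
\begin{gather*}
L=\delta^{2\gamma},\qquad D_n=8^{-n}L,\qquad s_n=s(n-N)_+,\qquad W_n=\tfrac1{50}D_ne^{-s_n},\\
B_n=\{D_n\le d\le2D_n,\ |\varphi|\le W_n\},
\end{gather*}
and define
\begin{equation}\label{data}
\rho_0=L^3(1-|z|^2)^{10}+\delta\sum_{n\ge0}e^{-s_n}\chi^2\Big(\frac d{D_n},\frac\varphi{W_n}\Big).
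\end{equation}
Let $u_0\in H_0^1$ be the solution of \eqref{comp} given by the Lax--Milgram lemma.

In this section, the constants $c,C$ and the required smallness of $\delta$ depend only on $\mu,\beta,\gamma,\chi$. They do not depend on $s,N,q,n$ or on the solution. We write $A\simeq A'$ if $cA'\le A\le CA'$.

Since $2b>1$, the function $\chi^{2b}$ is $C^1$. Also $|\nabla(f+g)^b|\le|\nabla f^b|+|\nabla g^b|$ for $f,g\ge0$. Hence
\[
\norm{\nabla\rho_0^b}_q^q\le C+C\sum_n(\delta e^{-s_n})^{bq}W_n^{1-q}D_n\le C+C_\delta\sum_ne^{-(bq-q+1)s_n}8^{(q-2)n}.
\]
The last series converges if $q>2$ is close enough to $2$, again because $2b-1>0$. We fix such a $q$. Then Lemma \ref{local} applies with $w_0=0$, and it also shows that $u_0\in W^{2,q}$.

Let $(\rho,u)$ be a strong solution on $[0,T]$, where $T\le\delta^\beta$. By uniqueness,
\begin{equation}\label{sym}
\rho(\bar z,t)=\rho(z,t),\qquad u(\bar z,t)=\overline{u(z,t)} .
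\end{equation}
Let $B_n(t)$ be the image of $B_n$ under the flow, and let $B(t)=\bigcup_nB_n(t)$. Define
\begin{gather*}
\sigma_n(t)=\int_{B_n(t)}K(1,\zeta)\Sigma(\zeta,t)\,d\zeta,\qquad h_n=\sum_{j<n}\sigma_j,\\
E_n(t)=\int_0^th_n\,d\tau,\qquad F_n=E_n-s_n,\qquad \ell_n=D_ne^{-E_n}.
\end{gather*}
Thus $h_n$ is the rate of compression that the patches $j<n$ produce at the point $1$. Note that $E_0=0$.

Throughout this section we assume the following on an interval $[0,t_1]\subset[0,T]$, for all $n\ge0$.
\begin{enumerate}
\item[(H1)] $E_n\ge-1$ and $F_n\le1$.
\item[(H2)] Every particle starting in $B_n$ satisfies
\[
\Big|\log\frac{d(t)}{d(0)}+E_n\Big|\le\frac1{10},\qquad|\log J+E_n|\le\frac1{10},\qquad|\varphi(t)|\le2W_n .
\]
\item[(H3)] $\rho\le L^2d^6$ in $\Omega\setminus B(t)$.
\end{enumerate}
On $B_n$ we have $\rho_0\le2\delta e^{-s_n}$. So (H1) and (H2) imply
\begin{equation}\label{geom}
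0.9\,\ell_n\le d\le2.25\,\ell_n\le7L,\qquad|\varphi|\le d/8,\qquad\rho\le C\delta e^{F_n}\qquad\text{on }B_n(t).
\end{equation}
In particular $\lambda\le\lambda_*/2$ in $\Omega$. Let $\avg f_n$ denote the mean over $B_n$ of $f$ written in Lagrangian coordinates. Then
\begin{equation}\label{means}
\avg\lambda_n\simeq\delta^\beta e^{\beta F_n},\qquad\avg P_n\simeq\delta^\gamma e^{\gamma F_n}.
\end{equation}
Pointwise statements involving $\Sigma$ or $\dot u$ are understood for almost every time.

\subsection{Inertia and the sign of the stress}
Let $v\in H^1_0$ solve $\mathcal Lv=\rho\dot u$, and put $k=\mathcal K\Sigma-\dv v$. By Lemma \ref{green},
\begin{equation}\label{rep}
u=v+(1-|z|^2)\mathcal G\Sigma,\qquad\dv u=\frac\Sigma{2\mu}-k .
\end{equation}
Inserting the second formula in \eqref{Sigma} gives
\begin{equation}\label{Sk}
\Sigma=\vartheta(P+\lambda k),\qquad\vartheta=\frac{2\mu}{2\mu+\lambda}\in[\tfrac12,1].
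\end{equation}
We write $\Sigma^o=\Sigma\,1_{\Omega\setminus B(t)}$ for the stress of the background.

\begin{prop}\label{small}
We have
\begin{gather}
I\le CL^2,\qquad\norm{\nabla u}_6+\norm\Sigma_6\le CL^{1/3},\qquad\norm v_{W^{1,\infty}}\le CL^{2/3},\label{inertia}\\
|\Sigma^o|\le CLd,\qquad\norm{\mathcal P\Sigma^o}_\infty+\norm{\mathcal K\Sigma^o}_\infty+\norm{\mathcal G\Sigma^o}_{C^{1/2}}\le CL .\label{outer}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{geom} and (H3), $\norm P_6^6\le CL^2$. Since $I_0=0$, $T\le1$ and $L$ is small, \eqref{I} gives $I\le CL^2$. The rest of \eqref{inertia} follows from \eqref{L6}, \eqref{lame} and $W^{2,3}\subset W^{1,\infty}$.

By \eqref{ker}, $|k|\le Cd^{-2}\norm\Sigma_1+CL^{2/3}\le Cd^{-2}$. Outside $B(t)$ we have $P\le L^2d^6$ and $\lambda\le\rho^{1/2}\le Ld^3$. So \eqref{Sk} gives $|\Sigma^o|\le CLd$. The factor $d$ cancels the factor $1/m$ in \eqref{ker}, and in the same bound for the kernel of $\mathcal P$. We are left with kernels of size $|z-\zeta|^{-1}$ whose gradients have size $|z-\zeta|^{-2}$. Hence the three functions in \eqref{outer} are bounded by $CL$, and $\mathcal G\Sigma^o$ is log-Lipschitz with constant $CL$.
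\end{proof}

\begin{prop}\label{positive}
On $B(t)$ we have $\Sigma\ge P/2$. Consequently $E_n$ is nonnegative and nondecreasing in both $t$ and $n$, and
\begin{equation}\label{sigma}
\ell_{n+1}\le\ell_n/8,\qquad\sigma_n\simeq\ell_n^{-2}\int_{B_n(t)}\Sigma\,d\zeta\simeq e^{F_n}\avg\Sigma_n .
\end{equation}
\end{prop}

\begin{proof}
Write $B=B(t)$. By \eqref{Sk}, the function $k$ satisfies on $B$ the equation
\[
k=f+\mathcal K(1_B\vartheta\lambda k),\qquad f=\mathcal K(1_B\vartheta P)+\mathcal K\Sigma^o-\dv v .
\]
By \eqref{geom} and \eqref{kerpos}, $K\ge cL^{-2}$ on $B\times B$. Since $E_0=0$, we have $\int_{B_0(t)}P\ge c\delta^\gamma L^2$. Proposition \ref{small} therefore gives
\[
f\ge c\delta^\gamma-CL^{2/3}=c\delta^\gamma-C\delta^{4\gamma/3}\ge0\qquad\text{on }B .
\]
The operator $g\mapsto\mathcal K(1_B\vartheta\lambda g)$ preserves positivity on $L^2(B)$, and its norm is at most $\lambda_*/(2\mu)\le1/2$. Summing the Neumann series shows that $k\ge0$ on $B$. Hence $\Sigma\ge P/2$ there, and $\sigma_n\ge0$. This gives the monotonicity of $E_n$ and the first part of \eqref{sigma}. For the second part, use $K(1,\zeta)\simeq\ell_n^{-2}$ on $B_n(t)$, together with $J\simeq e^{-E_n}$ and $|B_n|\simeq D_n^2e^{-s_n}$.
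\end{proof}

\subsection{Transfer of compression along the chain}
The next proposition is the source of the blow-up.

\begin{prop}\label{gain}
There are constants $C_1,c_1,c_2>0$ such that, for $t\le t_1$,
\begin{align}
E_{n+1}(t)-E_n(t)&\le C_1\delta^\beta e^{F_n(t)}&&\text{for all }n,\label{up}\\
E_{n+1}(t)-E_n(t)&\ge c_1\delta^\beta&&\text{if }F_n(t)=1,\label{low}\\
E_N(t)&\ge c_2N\delta^\gamma t .\label{drive}
\end{align}
\end{prop}

\begin{proof}
We have $E_{n+1}-E_n=\int_0^t\sigma_n\,d\tau$. By \eqref{Sigma},
\begin{equation}\label{exact}
\avg\Sigma_n=\avg P_n+\frac1\beta\frac d{dt}\avg\lambda_n .
\end{equation}
Since $\avg\Sigma_n\ge0$ and $F_n$ is nondecreasing, \eqref{sigma} and \eqref{means} give
\[
\int_0^t\sigma_n\,d\tau\le Ce^{F_n(t)}\int_0^t\avg\Sigma_n\,d\tau\le Ce^{F_n(t)}(\delta^\gamma t+\delta^\beta).
\]
This proves \eqref{up}, because $t\le\delta^\beta$.

Suppose that $F_n(t)=1$. Since $F_n(0)\le0$, there is $t_0<t$ with $F_n(t_0)=0$. By \eqref{sigma}, \eqref{exact} and (H2),
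\[
\int_0^t\sigma_n\,d\tau\ge c\big(\avg\lambda_n(t)-\avg\lambda_n(t_0)\big)\ge c\,\avg{\rho_0^\beta}_n\,e^{\beta s_n}\big(e^{0.9\beta}-e^{0.1\beta}\big)\ge c_1\delta^\beta .
\]
Finally, for $j<N$ we have $F_j=E_j\ge0$. Hence $\sigma_j\ge c\avg P_j\ge c_2\delta^\gamma$, and \eqref{drive} follows.
\end{proof}

\subsection{The motion of the patches and of the background}
The compression $E_n$ is unbounded in $n$ near the blow-up time. We must show that the errors in (H2) nevertheless stay small. Set
\[
R_n=\sum_{j\ge0}8^{-|j-n|}\sigma_j+L^{2/3},\qquad\Sigma_n^*=\sup_{B_n(t)}\Sigma .
\]

\begin{prop}\label{patches}
We have
\begin{equation}\label{errors}
\Sigma_n^*\le C\delta^\gamma+C\delta^\beta e^{\beta F_n}(h_n+R_n),\qquad\int_0^{t_1}(R_n+\Sigma_n^*)\,dt\le C\delta^\beta .
\end{equation}
Moreover, (H2) holds with $1/20$ in place of $1/10$, and with $3W_n/2$ in place of $2W_n$.
\end{prop}

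\begin{proof}
Let $z\in B_n(t)$ and $\zeta\in B_j(t)$. If $j\ne n$, then \eqref{geom} and \eqref{sigma} give
\begin{equation}\label{sep}
|z-\zeta|\ge|d-d'|\ge c\max\{\ell_j,\ell_n\}.
\end{equation}
If $j<n$, then $|1-z|\le2.6\,\ell_n\le\ell_j/3$. So the whole segment from $1$ to $z$ is at distance at least $\ell_j/2$ from $\zeta$.

\emph{The divergence.} By \eqref{ker}, we have $|K(z,\zeta)-K(1,\zeta)|\le C\ell_n\ell_j^{-3}$ for $j<n$, and $|K(z,\zeta)|\le C\ell_n^{-2}$ for $j\ge n$. Integrate against $\Sigma\ge0$, and use \eqref{sigma} and Proposition \ref{small}. This gives
\begin{equation}\label{kh}
|k-h_n|\le CR_n\qquad\text{on }B_n(t).
\end{equation}
The first bound in \eqref{errors} now follows from \eqref{Sk}. By \eqref{up}, $\int R_n\,dt\le C\delta^\beta$. Since $h_n=F_n'$ and $F_n\le1$, we also have $\int e^{\beta F_n}h_n\,dt\le e^\beta/\beta$. This proves the second bound in \eqref{errors}. From \eqref{rep} and \eqref{kh},
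\begin{equation}\label{e1}
|\dot J/J+h_n|\le C(R_n+\Sigma_n^*).
\end{equation}

\emph{The distance to the wall.} By \eqref{rep},
\[
-\dot d/d=(2-d)\re(e^{-i\varphi}\mathcal G\Sigma)+\re(e^{-i\varphi}v)/d .
\]
The terms coming from $v$ and $\Sigma^o$ are $O(L^{2/3})$. For $j<n$, \eqref{ker} and $2\re G(1,\zeta)=K(1,\zeta)$ give
\[
\big|(2-d)\re(e^{-i\varphi}G(z,\zeta))-K(1,\zeta)\big|\le C\ell_n\ell_j^{-3}.
\]
For $j>n$ we have $|G|\le C\ell_n^{-2}$. The patch $B_n(t)$ has diameter at most $C\ell_n$, so it contributes at most
\[
C\Sigma_n^*\,\ell_n^{-1}\int_{B_n(t)}|z-\zeta|^{-1}d\zeta\le C\Sigma_n^* .
\]
Therefore
\begin{equation}\label{e2}
|\dot d/d+h_n|\le C(R_n+\Sigma_n^*).
\end{equation}

\emph{The angle.} We have $(1-d)\dot\varphi=\im(e^{-i\varphi}u)$. Split $u$ into $v$, the field generated by $\Sigma^o$, and the fields generated by the individual patches. By \eqref{sym}, the angular component of each piece vanishes at $\varphi=0$. Recall that $|\varphi|\le2W_n$.
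\begin{itemize}
\item The field $v$ contributes at most $CL^{2/3}W_n$.
\item By \eqref{outer}, $\Sigma^o$ contributes at most $CL\ell_nW_n^{1/2}$. This is at most $CLW_n$, since $\ell_n^2\le D_n^2\le50W_n$.
\item For $j\ne n$, differentiate along the arc from $|z|$ to $z$, on which \eqref{sep} still holds. By \eqref{ker}, the $j$-th patch contributes at most
\[
CW_n\,\ell_n\max\{\ell_j,\ell_n\}^{-3}\ell_j^2\sigma_j\le CW_n8^{-|j-n|}\sigma_j .
\]
\item By \eqref{kerang}, the $n$-th patch contributes at most
\[
C\Sigma_n^*\int_{-2W_n}^{2W_n}\int_{\mathbb R}\frac{|\varphi-\varphi'|}{(d-d')^2+(\varphi-\varphi')^2}\,dd'\,d\varphi'\le CW_n\Sigma_n^* .
\]
\end{itemize}
Altogether,
\begin{equation}\label{e3}
|\dot\varphi|\le CW_n(R_n+\Sigma_n^*).
\end{equation}
Integrate \eqref{e1}, \eqref{e2} and \eqref{e3} along a particle path, and use \eqref{errors}. For small $\delta$ this gives the improved form of (H2).
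\end{proof}

\begin{prop}\label{background}
In $\Omega\setminus B(t)$ we have $\rho\le\frac12L^2d^6$.
\end{prop}

\begin{proof}
Follow a particle that starts outside $B(0)$, at distance $d_0>0$ from the wall. The patch $B_j(t)$ has diameter at most $C\ell_j$, and $\ell_j\le D_j$. So \eqref{ker} gives
\[
\int_{B_j(t)}(|K|+|G|)\,d\zeta\le C\min\{1,D_j/d\}.
\]
By \eqref{rep} and Proposition \ref{small},
\[
|\dot J/J|+|\dot d/d|\le C\sum_j\min\{1,D_j/d\}\Sigma_j^*+CL^{2/3}.
\]
As long as $d\ge d_0^2/4$, we can integrate this with the help of \eqref{errors}:
\[
|\log J|+\Big|\log\frac d{d_0}\Big|\le C\delta^\beta\Big(1+\sum_j\min\{1,4D_j/d_0^2\}\Big)\le C\delta^\beta\log\frac2{d_0}\le\frac12\log\frac2{d_0}.
\]
This gives $d\ge d_0^{3/2}/\sqrt2>d_0^2/4$, so the restriction on $d$ persists up to $t_1$. The initial density of the particle is at most $2^{10}L^3d_0^{10}$. Hence
\[
\rho\,d^{-6}\le2^{10}L^3d_0^{4}\,(2/d_0)^3\le2^{13}L^3\le\tfrac12L^2 .\qedhere
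\]
\end{proof}

\section{Proof of Theorem \ref{main}}
Take $\delta$ small. With the constants of Proposition \ref{gain}, choose
\begin{equation}\label{choice}
s=\tfrac12c_1\delta^\beta,\qquad N>\frac1{c_2\,\delta^{\beta+\gamma}} .
\end{equation}
The data \eqref{data} have all the properties listed before (i). Let $T^*$ be the supremum of the times $T$ for which a strong solution exists on $[0,T]$. By Lemma \ref{local}, $T^*>0$ and (i) holds.

\subsection{Breakdown in finite time}
Let $(\rho,u)$ be a strong solution on $[0,T]$ with $T\le\delta^\beta$. We claim that (H1)--(H3) hold on all of $[0,T]$.

The point $1$ is fixed by the flow and $\rho_0(1)=0$. Hence $\rho(1,t)=0$ and $\Sigma(1,t)=0$. By Morrey's inequality,
\begin{equation}\label{finite}
\sum_j|\sigma_j|\le C\int_\Omega\frac{|\Sigma|}{|1-\zeta|^2}\,d\zeta\le C_q\norm\Sigma_{W^{1,q}},
\end{equation}
and the right side belongs to $L^2(0,T)$ by \eqref{class}. So the functions $E_n$ are equicontinuous and bounded uniformly in $n$. In particular,
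\begin{equation}\label{tail}
F_n\to-\infty\quad\text{as }n\to\infty,\qquad\text{uniformly on }[0,T].
\end{equation}
This is where the assumed regularity of the solution is decisive. By the boundary condition and \eqref{sym}, we also have
\[
|\dot J/J|+|\dot d/d|\le C\norm{\nabla u}_\infty,\qquad|\dot\varphi|\le C\norm{\nabla u}_\infty|\varphi|\quad\text{for }d\le\tfrac12 .
\]
Thus the quantities in (H1)--(H3) are continuous in time, uniformly with respect to $n$ and to the particle.

The assumptions hold with a margin at $t=0$. Let $[0,t_1]$ be the largest subinterval of $[0,T]$ on which they hold. By Propositions \ref{positive}, \ref{patches} and \ref{background}, all of them except possibly $F_n\le1$ hold at $t_1$ with a uniform margin. If $F_n(t_1)=1$ for some $n$, then \eqref{low} and \eqref{choice} give
\[
F_{n+1}(t_1)\ge1+c_1\delta^\beta-s>1,
\]
which contradicts (H1). So $F_n(t_1)<1$ for every $n$, and \eqref{tail} shows that $\sup_nF_n(t_1)<1$. Hence $t_1=T$, and the claim is proved.

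If $T=\delta^\beta$, then \eqref{drive} and \eqref{choice} give $F_N(T)=E_N(T)>1$, which contradicts (H1). Therefore
\[
T^*\le\delta^\beta ,
\]
and the estimates of Section 3 hold on $[0,T^*)$. For $\delta$ small in terms of $\varepsilon$, we get $T^*\le\varepsilon$. Statement (ii) follows from \eqref{geom}, (H3), \eqref{inertia} and \eqref{I2}.

\subsection{The nature of the singularity}
By monotonicity, the limits $F_n^*=\lim_{t\to T^*}F_n(t)\le1$ exist. Let $C_2=2C_1/c_1$. We claim that
\begin{equation}\label{final}
e^{F_n^*}>\frac1{2C_2}\qquad\text{for all }n\ge N .
\end{equation}
By \eqref{up}, for $n\ge N$,
\[
F_{n+1}^*\le F_n^*+s\,(C_2e^{F_n^*}-1).
\]
Suppose that \eqref{final} fails at some index. Then, by induction, $F_{n+1}^*\le F_n^*-s/2$ from that index on. Hence $\sum_ne^{F_n^*}<\infty$. We show that the solution then continues past $T^*$. Below, $C'$ may depend on the data but not on $t<T^*$.

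Let $S=\sum_n\sigma_n$, which is finite for almost every $t$ by \eqref{finite}. From \eqref{errors} and \eqref{sigma},
\[
\Sigma_n^*\le C(1+S),\qquad\sigma_n\le Ce^{F_n^*}(1+S).
\]
Choose $n_1$ such that $C\sum_{n\ge n_1}e^{F_n^*}\le1/2$. For $n<n_1$ we have $\sigma_n\le C\ell_n^{-2}\norm\Sigma_1\le C'$, because $\ell_n\ge D_ne^{-1-s_n}$. It follows that $S\le C'$, and hence $\norm\Sigma_\infty\le C'$. The kernel of $\mathcal P$ is at most $Cm^{-2}$, so $\norm{\mathcal P\Sigma}_\infty\le CS+CL\le C'$. By \eqref{divcurl}, \eqref{inertia} and \eqref{W2q},
\[
\norm{\dv u}_\infty+\norm{\curl u}_\infty\le C',\qquad\norm u_{W^{2,q}}\le C'Y .
\]
Extend $u$ by zero outside $\Omega$. The Calder\'on--Zygmund inequality gives $\norm{\nabla u}_p\le C'p$ for all $p\ge2$. For $0<r\le1$, Morrey's inequality gives
\[
\norm{\nabla u}_\infty\le C'\big(r^{-2/p}\norm{\nabla u}_p+r^{1-2/q}\norm u_{W^{2,q}}\big).
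\]
Take $r=Y^{-q/(q-2)}$ and $p=2+\log Y$. Then $\norm{\nabla u}_\infty\le C'(1+\log Y)$, and \eqref{Y} becomes
\[
Y'\le C'Y(1+\log Y).
\]
So $Y$ is bounded on $[0,T^*)$. Also $I$ is bounded and $\lambda\le\lambda_*/2$. We may therefore apply Lemma \ref{local} at almost every time $t<T^*$, with $w_0=\dot u(t)$ and a lifespan independent of $t$. This extends the solution beyond $T^*$, a contradiction. Thus \eqref{final} holds.

Consider the particle that starts at $d=3D_n/2$, $\varphi=0$. It stays within distance $3D_n$ of the point $1$. By (H2), its density is at least $0.9\,\delta e^{F_n(t)}$. So \eqref{final} gives
\[
\limsup_{(z,t)\to(1,T^*)}\rho(z,t)\ge\frac{0.9\,\delta}{2C_2}>0=\rho(1,t).
\]
Finally, let $z\to1$ along the real axis in \eqref{rep}. The passage to the limit is justified by \eqref{ker} and \eqref{finite}. With Proposition \ref{small} it gives $-\dv u(1,t)=S(t)+O(L^{2/3})$. By \eqref{final},
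\[
\int_0^{T^*}S\,dt=\lim_{n\to\infty}(F_n^*+s_n)=\infty .
\]
This proves (iii) and completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}
\small
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.
\bibitem{AL} H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.
\bibitem{CCK} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\mathbb R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, arXiv:2308.12197.
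\bibitem{El} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$, \emph{Ann. of Math.} 194 (2021), 647--727.
\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data, arXiv:2611.29893.
\bibitem{FJLL1} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.
\bibitem{FJLL2} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.
\bibitem{FLL} X. Fan, J. Li, J. Li, Global strong and weak solutions to the initial-boundary-value problem of two-dimensional compressible Navier--Stokes system with large initial data and vacuum, \emph{Arch. Ration. Mech. Anal.} 245 (2022), 239--278.
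\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.
\bibitem{HL} X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, \emph{J. Math. Pures Appl.} 106 (2016), 123--154.
\bibitem{HM} X. Huang, W. Meng, Global well-posedness for 2D compressible radially symmetric Navier--Stokes equations with swirl, arXiv preprint, June 2025.
\bibitem{HSYY} X. Huang, M. Su, W. Yan, R. Yu, Global large strong solutions to the radially symmetric compressible Navier--Stokes equations in 2D solid balls, \emph{J. Differential Equations} (2024).
\bibitem{JWX} Q. Jiu, Y. Wang, Z. Xin, Global well-posedness of 2D compressible Navier--Stokes equations with large data and vacuum, \emph{J. Math. Fluid Mech.} 16 (2014), 483--521.
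\bibitem{KS} A. Kiselev, V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid II: Singularity formation, \emph{Ann. of Math.} 196 (2022), 779--889.
\bibitem{Mu} N. I. Muskhelishvili, \emph{Some Basic Problems of the Mathematical Theory of Elasticity}, Noordhoff, 1953.
\bibitem{SS} R. Salvi, I. Stra\v skraba, Global existence for viscous compressible fluids and their behavior as $t\to\infty$, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 40 (1993), 17--51.
\bibitem{So} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, \emph{J. Soviet Math.} 14 (1980), 1120--1133.
\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, \emph{J. Math. Pures Appl.} 95 (2011), 36--47.
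\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, \emph{Siberian Math. J.} 36 (1995), 1108--1141.
\bibitem{Xin} Z. Xin, Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density, \emph{Comm. Pure Appl. Math.} 51 (1998), 229--240.
\end{thebibliography}

\end{document}
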